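\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmax}{c_{\max}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{A $(2+\eps)$-Approximation for Minimum-Cost $k$-Vertex-Connected Spanning Subgraphs of Digraphs, for Every Fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed network that must survive $k-1$ vertex failures is easy to design within a factor $2$ if one vertex is known to be safe, because that vertex can serve as a root. Without a safe vertex, the task is the classical minimum-cost $k$-vertex-connected spanning subgraph problem in digraphs. For fixed $k$, its best known approximation factor is $\min\{k+1,12\}$.

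We give a deterministic $(2+\eps)$-approximation for every fixed $k$ and $\eps>0$, with arbitrary nonnegative costs. Up to $\eps$, this matches the factor known for strong connectivity, the case $k=1$. When $k$ is part of the input, we find in polynomial time a solution of cost at most $(2+\eps)\tau+4k^6\cmax/\eps$, where $\tau$ is the value of the standard LP relaxation and $\cmax$ is the largest arc cost.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In survivable network design one looks for a cheap network that keeps working when some of its parts fail. The \emph{flexible} model of Adjiashvili, Hommelsheim and M\"uhlenthaler~\cite{AHM} distinguishes safe parts, which never fail, from unsafe ones. Hyatt-Denesik, Jabal-Ameli and Sanit\`a~\cite{HJS} gave the first approximation factor below $2$ for the version with unit costs and one vertex failure. They left the case of several vertex failures open, and noted that less is known once edges have costs.

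For arbitrary costs and several failures, Bansal, Cheriyan, Grout and Ibrahimpur~\cite{BCGI} obtained a $2$-approximation under the assumption that some vertex is safe. No separator contains a safe vertex, so it is enough to connect every other vertex to it, and rooted problems can be solved exactly in digraphs~\cite{FT,Frank}. The same idea works when the network itself is directed: buy one optimal solution for the paths leaving the root and one for the paths entering it. The hard case is the one in which every vertex may fail. It is the following classical problem.

\begin{definition}[Directed $k$-Vertex-Connected Spanning Subgraph Problem (directed $k$-VCSS)]
A digraph is \emph{$k$-connected} if it has more than $k$ vertices and remains strongly connected after the deletion of any set of fewer than $k$ vertices. Given a simple $k$-connected digraph $G=(V,E)$ and costs $c\colon E\to\mathbb Q_{\ge0}$, find a minimum-cost set $J\subseteq E$ such that $(V,J)$ is $k$-connected.
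\end{definition}

Write $n=|V|$. For $k=1$, Frederickson and J\'aJ\'a~\cite{FJ81} obtained the factor $2$ in 1981. The same factor holds for $k$-\emph{arc}-connectivity for every $k$, since any vertex can be the root when only arcs fail.

For vertex connectivity, factors of about $2$ or better are known for unit costs~\cite{CT} and for metric costs when $n$ is large compared with $k$~\cite{KN}. For arbitrary costs, Kortsarz and Nutov~\cite{KN} obtained the factor $k+1$. After a series of logarithmic bounds, Belgi and Nutov~\cite{BN} recently gave the first constant, $12$, for all $n$ and $k$. To our knowledge, $\min\{k+1,12\}$ is the best bound for fixed $k$. Even for raising the connectivity of a digraph by one, the known factors are $13/4$ in general~\cite{BNaug} and $3$ when $n\ge 3k-2$ (see~\cite{Nutov}).

In undirected graphs, Khuller and Raghavachari~\cite{KR} asked whether the factor $2$ can be reached. For fixed $k$, Cheriyan and V\'egh~\cite{CV} obtained $6$ and Nutov~\cite{Nutov} obtained $4+\eps$. Both proofs use the symmetry of undirected cuts, which digraphs lack. This leads to our main question.
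\begin{itemize}
\item \emph{For fixed $k$, can directed $k$-VCSS be approximated as well as strong connectivity, although no vertex can serve as a root?}
\end{itemize}
One would also like to know what happens when the connectivity requirement grows with the network.
\begin{itemize}
\item \emph{When $k$ is part of the input, under what conditions can one still come close to the factor $2$?}
\end{itemize}

\paragraph{Our Results}
In Section~\ref{sec:fixed} we answer the first question positively, up to an arbitrarily small loss.

\begin{theorem}
\label{thm:main}
For every fixed $k\ge1$ and $\eps>0$ there is a deterministic polynomial time $(2+\eps)$-approximation algorithm for directed $k$-VCSS.
\end{theorem}

The theorem improves the known factor for every fixed $k\ge2$, and also for the augmentation problem, where the existing arcs have cost zero. A factor below $2$ for any one $k$ would improve on~\cite{FJ81}: adding $k-1$ vertices, joined in both directions to all other vertices at cost zero, turns strong connectivity into $k$-connectivity. We also show in Section~\ref{sec:fixed} that the theorem removes the safe-vertex assumption from the directed version of the model of~\cite{BCGI}.

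Theorem~\ref{thm:main} follows from a result for all $k$, proved in Section~\ref{sec:additive}. Let $\tau$ be the value of the standard LP relaxation, recalled in Section~\ref{sec:prelim}, and let $\cmax$ be the largest arc cost.

\begin{theorem}
\label{thm:additive}
There is a deterministic algorithm that, given an instance of directed $k$-VCSS and a rational $0<\eps\le1$, runs in time polynomial in the input size and returns a solution of cost at most
\[
(2+\eps)\,\tau+\frac{4k^6}{\eps}\,\cmax .
\]
\end{theorem}

Thus the approximation factor and the integrality gap are at most $2+2\eps$ whenever no arc costs more than $\eps^2\tau/(4k^6)$. For example, if all costs lie in $[1,M]$, then $\tau\ge kn$, and the condition holds as soon as $n\ge 4k^5M/\eps^2$.

The proof combines two algorithms. The first uses a set of $k$ vertices as a substitute for a root, an idea that goes back to~\cite{KR}. It finds an arc set $J$ of cost about $2\tau$ that violates only cuts with two large sides. If the LP solution sends a lot of weight across every violated cut, then a few cheap paths complete $J$.

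Otherwise some violated cut carries little weight. We then use $J$ to change the LP solution near this cut until some cut with two large sides becomes \emph{tight}. Such a cut can replace the root, and it allows us to round with a factor $2$.

Our rounding tools are known: area covers are from Nutov~\cite{Nutov}, based on a theorem of Frank~\cite{Frank}, and rounding at a tight cut is from Belgi and Nutov~\cite{BN}. The main new step is to create a suitable tight cut out of an infeasible integral solution (Lemmas~\ref{lem:reroute} and~\ref{lem:tighten}).

The running time in Theorem~\ref{thm:main} is $n^{O(k^6/\eps)}$ times a polynomial in the input size. We do not know whether a factor close to $2$ is possible when both $k$ and the costs are unrestricted. We also do not address the unit-cost question of~\cite{HJS}.

\subsection{Preliminaries}
\label{sec:prelim}

An arc $uv$ has \emph{tail} $u$ and \emph{head} $v$. For $x\in\mathbb R^E$ and $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_{e\in E}c_ex_e$.

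\begin{definition}[Cuts]
A \emph{cut} is an ordered pair $(S,T)$ of disjoint subsets of $V$, called its \emph{sides}. It is \emph{proper} if both sides are nonempty. Its \emph{separator} is $Z=V\setminus(S\cup T)$. An arc \emph{crosses} the cut if its tail is in $S$ and its head is in $T$, and $E(S,T)$ is the set of these arcs. The \emph{order} of the cut with respect to $x\in\mathbb R^E_{\ge0}$ is
\[
\ord_x(S,T)=|Z|+x(E(S,T)).
\]
For $J\subseteq E$, $\ord_J$ is the order with respect to the incidence vector $\chi^J$. A vector or an arc set \emph{satisfies} a cut if the order is at least $k$, and \emph{violates} it otherwise.
\end{definition}

By Menger's theorem, $(V,J)$ is $k$-connected if and only if $J$ satisfies every proper cut. The standard relaxation, due to Frank and Jord\'an~\cite{FJ95}, is
\[
\tau=\min\{c(x):x\in\cP\},\qquad
\cP=\{x\in[0,1]^E: x\text{ satisfies every proper cut}\}.
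\]
A violated proper cut, if there is one, can be found by minimum cut computations. Hence an optimal vertex of $\cP$ can be found in polynomial time.

We use two elementary facts. The first is submodularity: for $x\ge0$ and any two cuts,
\begin{equation}
\label{eq:sub}
\ord_x(S,T)+\ord_x(S',T')\ \ge\ \ord_x(S\cup S',T\cap T')+\ord_x(S\cap S',T\cup T').
\end{equation}
Indeed, the separator sizes have the same sum on both sides, and each arc crosses at least as many cuts on the left as on the right. We call the two cuts on the right the \emph{corners} of the two on the left.

The second fact follows by looking at the last vertex outside $T$ on each path. That vertex either lies in $Z$ or is the tail of a crossing arc of the path.

\begin{observation}
\label{obs:paths}
Let $(S,T)$ be a cut with separator $Z$. Suppose $J$ contains $k$ paths that start outside $T$ and end in $T$, and no two of them share an arc or a vertex of $Z$. Then $J$ satisfies $(S,T)$.
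\end{observation}

We end with the two rounding tools. To keep the paper self-contained, we prove both in Appendix~\ref{sec:tools}.

\begin{lemma}[Area cover~\cite{Frank,Nutov}]
\label{lem:area}
Let $x\in\cP$, and let $U\subseteq V$ with $|V\setminus U|\ge k$. In polynomial time one can find an arc set that satisfies every proper cut $(S,T)$ with $T\subseteq U$ and has cost at most $\sum_{uv\in E:\,v\in U}c_{uv}x_{uv}$.
\end{lemma}

We call this set a \emph{head cover} of $U$. Reversing all arcs gives a \emph{tail cover} of $U$. It satisfies every proper cut with $S\subseteq U$ and has cost at most $\sum_{uv\in E:\,u\in U}c_{uv}x_{uv}$.

\begin{lemma}[Pivot cover~\cite{BN}]
\label{lem:pivot}
Let $x\in\cP$, and let $(A,B)$ be a proper cut with $\ord_x(A,B)=k$. In polynomial time one can find an arc set that satisfies every cut $(S,T)$ with $S\cap A\ne\emptyset$ and $T\cap B\neq\emptyset$ and has cost at most $\sum_{uv\in E:\,u\in A\text{ or }v\in B}c_{uv}x_{uv}$.
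\end{lemma}

\section{A $(2+\eps)$-Approximation with an Additive Term}
\label{sec:additive}

This section proves Theorem~\ref{thm:additive}. If $n<k^3+k$, then $|E|\le n^2\le4k^6$, and we may return all of $E$. We therefore assume throughout that
\[
n\ge k^3+k .
\]
Let $x$ be an optimal vertex of $\cP$.

Both algorithms rely on the next lemma. It shows that a few arcs are enough to satisfy all the cuts that have a given vertex in a small side.

\begin{lemma}
\label{lem:local}
Let $q\ge1$ be an integer with $n\ge k(q+1)$. Suppose $H\subseteq E$ satisfies every proper cut $(S,T)$ with $|T|\le kq$. For every $v\in V$ one can find in polynomial time a set $H_v\subseteq H$ with $|H_v|\le kq^2$ that satisfies every cut $(S,T)$ with $v\in T$ and $|T|\le q$.

The same statement holds with the roles of $S$ and $T$ exchanged.
\end{lemma}

\begin{proof}
We work in $q$ rounds, starting from $U_1=\{v\}$. At the start of round $i$ we have a set $U_i\ni v$ with $|U_i|=1+k(i-1)\le kq$.

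We claim that $H$ contains $k$ paths from $V\setminus U_i$ to $v$ that pairwise share only $v$. If not, Menger's theorem gives a set $Z\subseteq V\setminus\{v\}$ with $|Z|<k$ that meets every path from $V\setminus U_i$ to $v$. Let $T$ be the set of vertices that can reach $v$ in $(V,H)-Z$, and let $S=V\setminus(T\cup Z)$. Then $v\in T\subseteq U_i$, so $|T|\le kq$, and $S\ne\emptyset$ because $n\ge kq+k$. No arc of $H$ crosses $(S,T)$. Hence $\ord_H(S,T)=|Z|<k$, contrary to the assumption.

Compute such paths by a maximum flow, and shorten each one so that only its first vertex lies outside $U_i$. Let $W_i$ be the set of the $k$ first vertices, and put $U_{i+1}=U_i\cup W_i$. The arcs of these paths have distinct tails in $U_{i+1}\setminus\{v\}$, so there are at most $ki$ of them. Let $H_v$ consist of the arcs from all rounds. Then $|H_v|\le kq(q+1)/2\le kq^2$.

Now let $(S,T)$ be a cut with $v\in T$ and $|T|\le q$. The sets $W_1,\dots,W_q$ are pairwise disjoint and do not contain $v$. So some $W_i$ is disjoint from $T$. By Observation~\ref{obs:paths}, the paths of round $i$ satisfy $(S,T)$.

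The last statement follows by reversing all arcs.
\end{proof}

\subsection{Approximation 1}
\label{sec:apx1}

Fix any set $R$ of $k$ vertices. We first build an arc set that can violate only cuts of a special form.

\begin{lemma}
\label{lem:first}
In polynomial time one can find $J\subseteq E$ with $c(J)\le2\tau+2k^6\cmax$ such that every proper cut $(S,T)$ violated by $J$ has
\[
|S|>k^2,\qquad |T|>k^2,\qquad S\cap R\ne\emptyset,\qquad T\cap R\ne\emptyset .
\]
\end{lemma}

\begin{proof}
Start with a head cover and a tail cover of $V\setminus R$. They cost at most $2\tau$ together, and they satisfy every proper cut that has a side disjoint from $R$.

For each $r\in R$, apply both versions of Lemma~\ref{lem:local} with $H=E$, $q=k^2$ and $v=r$, and add the resulting arcs. The lemma applies because $G$ is $k$-connected and $n\ge k(k^2+1)$. In total we add at most $2k\cdot k^5=2k^6$ arcs. They satisfy every cut that has a side of size at most $k^2$ meeting $R$.
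\end{proof}

The set $J$ stays fixed for the rest of the section. Put $\delta=\eps/k^2$ and define $z\in[0,1]^E$ by
\[
z_e=\begin{cases}1&\text{if }e\in J,\\ \delta x_e&\text{if }e\notin J.\end{cases}
\]
Our first algorithm applies when this small multiple of $x$ is enough to complete $J$ fractionally.

\begin{lemma}
\label{lem:apx1}
If $z\in\cP$, then one can find in polynomial time a feasible solution $APX_1$ with $c(APX_1)\le(2+\eps)\tau+2k^6\cmax$.
\end{lemma}

\begin{proof}
Give the arcs of $J$ cost zero. The new cost of $z$ is then at most $\delta\tau$.

Take an ordered pair of distinct vertices $r,r'\in R$. Since $z\in\cP$, the max-flow min-cut theorem gives a flow of value $k$ from $r$ to $r'$ with arc capacities $z$ and capacity $1$ on every vertex other than $r$ and $r'$. This flow costs at most $\delta\tau$. As $z\le1$ and minimum-cost flows are integral, we can compute $k$ internally disjoint paths from $r$ to $r'$ in $G$ of total new cost at most $\delta\tau$.

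Let $APX_1$ consist of $J$ and these paths, over all ordered pairs. Then
\[
c(APX_1)\le c(J)+k^2\delta\tau\le(2+\eps)\tau+2k^6\cmax.
\]
By Lemma~\ref{lem:first}, a proper cut $(S,T)$ violated by $J$ has some $r\in S\cap R$ and some $r'\in T\cap R$. By Observation~\ref{obs:paths}, the paths from $r$ to $r'$ satisfy it.
\end{proof}

\subsection{Approximation 2}
\label{sec:apx2}

The second algorithm distinguishes cuts by the sizes of their sides.

\begin{definition}[Wide and Narrow Cuts]
A proper cut is \emph{wide} if both its sides have more than $k$ vertices, and \emph{narrow} otherwise.
\end{definition}

A wide cut that is tight for an LP solution is as useful as a safe vertex.

\begin{lemma}
\label{lem:tight}
Given $y\in\cP$ and a wide cut $(A,B)$ with $\ord_y(A,B)=k$, one can find in polynomial time a feasible solution of cost at most $2c(y)$.
\end{lemma}

\begin{proof}
With respect to $y$, take the union of
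\begin{enumerate}
\item a head cover of $V\setminus B$,
\item a tail cover of $V\setminus A$, and
\item a pivot cover for $(A,B)$.
\end{enumerate}
The first two exist because $|A|,|B|\ge k$. Let $(S,T)$ be a proper cut. The first set satisfies it if $T\cap B=\emptyset$, the second if $S\cap A=\emptyset$, and the third in the remaining case. So the union is feasible.

The term $c_{uv}y_{uv}$ appears in the first cost bound only if $v\notin B$, in the second only if $u\notin A$, and in the third only if $u\in A$ or $v\in B$. These three conditions cannot all hold. Hence each term appears at most twice.
\end{proof}

The optimal solution $x$ need not have a tight wide cut, so we make one. Take a cut violated by $J$, and remove from $x$ every crossing arc that is not in $J$. This may hurt narrow cuts. We compensate for each removed arc with a small part of $J$ near its ends. Since we add only arcs of $J$, the chosen cut ends up violated.

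\begin{lemma}
\label{lem:reroute}
Let $(A,B)$ be a proper cut violated by $J$. Put $D=E(A,B)\setminus J$ and $\mu=x(D)$. In polynomial time one can find $x'\in[0,1]^E$ such that
\begin{enumerate}
\item[(a)] $c(x')\le\tau+2k^3\mu\,\cmax$;
\item[(b)] $x'$ violates $(A,B)$;
\item[(c)] $x'$ satisfies every narrow cut.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first}, $J$ satisfies every proper cut with a side of size at most $k^2$. So both versions of Lemma~\ref{lem:local} apply with $H=J$ and $q=k$.

For each $e=uv\in D$, apply the first version to $v$ and the second to $u$. Let $L_e\subseteq J$ be the union of the two resulting sets. Then $|L_e|\le2k^3$. If $e$ crosses a narrow cut $(S,T)$, then $u\in S$, $v\in T$, and one of the sides has at most $k$ vertices. Therefore
\begin{equation}
\label{eq:Le}
L_e\text{ satisfies every narrow cut that $e$ crosses.}
\end{equation}

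Let $x^0$ be obtained from $x$ by setting the entries on $D$ to zero. Define
\[
\bar x=x^0+\sum_{e\in D}x_e\,\chi^{L_e},
\qquad x'_f=\min\{1,\bar x_f\}\quad(f\in E).
\]
Property (a) follows from $c(L_e)\le2k^3\cmax$.

Every $L_e$ is contained in $J$, so $x'$ vanishes on $D$. The other arcs crossing $(A,B)$ belong to $J$. Hence $\ord_{x'}(A,B)\le\ord_J(A,B)<k$, which proves (b).

For (c), let $(S,T)$ be a narrow cut with separator $Z$. Put $C=E(S,T)$ and $d=k-|Z|$. We must show that $x'(C)\ge d$. Let $N=\{f\in C:x'_f=1\}$, and note that $N\cap D=\emptyset$. If $|N|\ge d$, we are done, so assume $|N|<d$.

For each $e\in C\cap D$, statement~\eqref{eq:Le} gives $|L_e\cap C|\ge d$. Thus $L_e$ contains at least one arc of $C\setminus N$. On $C\setminus N$ we have $x'=\bar x$. It follows that
\[
x'(C)=|N|+\bar x(C\setminus N)
\ \ge\ x(N)+x\bigl(C\setminus(N\cup D)\bigr)+\sum_{e\in C\cap D}x_e
\ =\ x(C)\ \ge\ d . \qedhere
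\]
\end{proof}

We now move from $x$ towards $x'$ and stop at the boundary of $\cP$. The cut that stops us may differ from $(A,B)$, but it must be wide.

\begin{lemma}
\label{lem:tighten}
Let $x'\in[0,1]^E$ satisfy every narrow cut and violate some proper cut. In polynomial time one can find a convex combination $y\in\cP$ of $x$ and $x'$, together with a wide cut $X$ such that $\ord_y(X)=k$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $y_t=(1-t)x+tx'$. A proper cut satisfied by $x'$ is satisfied by every $y_t$.

Every proper cut $X$ violated by $x'$ is wide. For such a cut, $\ord_{y_t}(X)$ is an affine function of $t$ that is at least $k$ at $t=0$ and less than $k$ at $t=1$. Let $t_X\in[0,1)$ be the point where it equals $k$. Choose $X$ with the smallest value $t^*=t_X$, and put $y=y_{t^*}$. Then $y\in\cP$ and $\ord_y(X)=k$.

We find $X$ by binary search on $t$. For a given $t$, the separation routine either confirms $y_t\in\cP$, which means $t\le t^*$, or returns a cut $X'$ with $t_{X'}<t$. All the values $t_{X'}$ are rationals of polynomial encoding length. So after polynomially many steps the search interval is shorter than the distance between any two distinct values. The cut returned at its upper end then has $t_{X'}=t^*$.
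\end{proof}

Together, these lemmas handle the case that the first algorithm leaves open.

\begin{lemma}
\label{lem:apx2}
If $z\notin\cP$, then one can find in polynomial time a feasible solution $APX_2$ with $c(APX_2)\le2\tau+4k^6\cmax/\eps$.
\end{lemma}

\begin{proof}
Find a proper cut $(A,B)$ violated by $z$, and put $\mu=x(E(A,B)\setminus J)$. By the definition of $z$,
\[
\ord_J(A,B)+\delta\mu=\ord_z(A,B)<k .
\]
So $J$ violates $(A,B)$, and $\mu<k/\delta=k^3/\eps$.

Apply Lemma~\ref{lem:reroute} and then Lemma~\ref{lem:tighten}. We obtain $y\in\cP$ with a tight wide cut and
\[
c(y)\le\max\{c(x),c(x')\}\le\tau+2k^3\mu\,\cmax\le\tau+2k^6\cmax/\eps .
\]
Lemma~\ref{lem:tight} turns $y$ into a feasible solution $APX_2$ of cost at most $2c(y)$.
\end{proof}

Note that $APX_2$ does not pay for $J$. That set is used only to find the direction in which $x$ moves.

\subsection{Approximation Factor}

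\begin{proof}[Proof of Theorem~\ref{thm:additive}]
The case $n<k^3+k$ was settled at the start of the section. Otherwise we compute $x$, the set $J$ of Lemma~\ref{lem:first}, and the vector $z$. We return $APX_1$ if $z\in\cP$, and $APX_2$ if not. Each step is deterministic and takes polynomial time. By Lemmas~\ref{lem:apx1} and~\ref{lem:apx2}, the output is feasible and costs at most
\[
\max\Bigl\{(2+\eps)\tau+2k^6\cmax,\ \ 2\tau+\frac{4k^6}{\eps}\cmax\Bigr\}
\ \le\ (2+\eps)\tau+\frac{4k^6}{\eps}\cmax . \qedhere
\]
\end{proof}

\section{A $(2+\eps)$-Approximation for Fixed $k$}
\label{sec:fixed}

We remove the additive term by the standard device of guessing the most expensive arcs of an optimal solution. These arcs are then paid for once instead of twice, and the saving covers the additive term.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le1$ is rational. Put $m=\lceil4k^6/\eps\rceil$. For every $F\subseteq E$ with $|F|\le m$, do the following.
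\begin{enumerate}
\item If $(V,F)$ is $k$-connected, record $F$ as a candidate.
\item If $|F|=m$, let $\theta$ be the smallest cost of an arc in $F$. Form the instance $G_F$ that contains the arcs of $F$ at cost zero, and every other arc of cost at most $\theta$ at its original cost. If $G_F$ is $k$-connected, run the algorithm of Theorem~\ref{thm:additive} on it, and record the union of its output with $F$.
\end{enumerate}
Return the cheapest candidate. There are $n^{O(m)}$ sets $F$, so the running time is polynomial for fixed $k$ and $\eps$. Every candidate is feasible.

Let $OPT$ be an optimal solution, of cost $\opt$. If $|OPT|\le m$, then $OPT$ is a candidate. Otherwise consider the iteration in which $F$ consists of $m$ most expensive arcs of $OPT$. Then $OPT$ is a solution of $G_F$, so the LP value of $G_F$ is at most $\opt-c(F)$. Every arc of $G_F$ costs at most $\theta\le c(F)/m$. The recorded candidate therefore costs at most
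\[
c(F)+(2+\eps)\bigl(\opt-c(F)\bigr)+\frac{4k^6}{\eps}\cdot\frac{c(F)}{m}
\ \le\ (2+\eps)\,\opt . \qedhere
\]
\end{proof}

We close by returning to safe and unsafe vertices. The following is the directed form of the model of Bansal et al.~\cite{BCGI}.

\begin{definition}[Directed Flexible $k$-Connectivity Problem]
We are given a simple digraph with nonnegative arc costs, and a partition of its vertices into safe and unsafe ones. The task is to find a minimum-cost spanning subgraph that contains, from each vertex to each other vertex, $k$ arc-disjoint paths no two of which share an unsafe internal vertex.
\end{definition}

\begin{corollary}
For every fixed $k$ and $\eps>0$ there is a deterministic polynomial time $(2+\eps)$-approximation algorithm for the Directed Flexible $k$-Connectivity Problem, whether or not a safe vertex exists.
\end{corollary}

\begin{proof}
By Menger's theorem, an arc set is feasible exactly when it satisfies every proper cut whose separator contains only unsafe vertices. If no vertex is safe, this is directed $k$-VCSS, and Theorem~\ref{thm:main} applies.

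If some vertex $r$ is safe, we argue as in~\cite{BCGI}. Every relevant cut $(S,T)$ has $r\in S$ or $r\in T$. A minimum-cost arc set satisfying all relevant cuts with $r\in S$ can be found in polynomial time~\cite[Theorem~4.4]{Frank}. The same holds for $r\in T$ after reversing all arcs. The union of the two sets is feasible and costs at most $2\,\opt$.
\end{proof}

\appendix

\section{Proofs of the Rounding Lemmas}
\label{sec:tools}

Both proofs use the standard uncrossing method, together with three facts from~\cite{Sch}.
\begin{itemize}
\item Suppose the rows of a $0/1$ matrix are the arcs of a directed tree, and each column is zero or the incidence vector of a directed path in that tree. Then the matrix is totally unimodular.
\item A nonempty rational polytope is integral if its optimum value is an integer for every integer objective vector.
\item An optimal vertex of a rational polytope can be found in polynomial time from a polynomial time separation routine.
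\end{itemize}

The constraint that $y$ satisfies $(S,T)$ reads
\begin{equation}
\label{eq:row}
y(E(S,T))\ \ge\ k-n+|S|+|T| .
\end{equation}
We write $(S,T)\preceq(S',T')$ if $S\supseteq S'$ and $T\subseteq T'$.

\subsection{Proof of Lemma~\ref{lem:area}}
\label{sec:areaproof}

\begin{proof}
Let $\cF$ be the family of all cuts $(S,T)$ with $\emptyset\ne T\subseteq U$, where $S$ may be empty. Let $Q$ be the set of vectors $y\in[0,1]^E$ that satisfy all cuts in $\cF$.

Let $\hat x$ agree with $x$ on the arcs with head in $U$ and be zero elsewhere. Then $\hat x$ satisfies the proper cuts in $\cF$, because only arcs with head in $U$ cross them. It also satisfies those with $S=\emptyset$, because their separators contain $V\setminus U$. So $\hat x\in Q$.

We can separate over $Q$ by one minimum cut computation for each choice of a vertex of $T$. It therefore suffices to show that $Q$ is integral, since a cheapest vertex of $Q$ then gives the required arc set.

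Fix an integer objective and an optimal dual solution. Let $\lambda_X\ge0$ be the multiplier of~\eqref{eq:row} for $X\in\cF$. Keep the multipliers of the upper bounds $y\le1$ and the sum $\sum_X\lambda_X$ fixed. Subject to this, choose an optimal dual solution that maximizes
\[
\Phi=\sum_{(S,T)\in\cF}\lambda_{(S,T)}\,(|T|-|S|)^2 .
\]
The maximum exists by compactness.

Suppose two cuts $(S,T)$ and $(S',T')$ with positive multipliers are incomparable and have $T\cap T'\ne\emptyset$. Both of their corners lie in $\cF$. Decrease the two multipliers by a small amount, and increase those of the two corners by the same amount. The dual solution stays feasible, because no arc crosses more of the corners than of the original cuts. Its value does not change, because $|S|+|T|$ has the same sum over both pairs.

The quantity $|T|-|S|$ also has the same sum over both pairs. By incomparability, its value at $(S\cap S',T\cup T')$ is strictly larger than at either original cut. So $\Phi$ increases, which is a contradiction.

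Hence, in the family $\cL$ of cuts with positive multiplier, any two members whose $T$-sides intersect are comparable. In particular, the members above any given member form a chain. We can thus represent the members of $\cL$ as the arcs of a tree directed away from a root, with larger members closer to the root.

Consider an arc $uv\in E$. The members with $v\in T$ form a chain that is closed upwards. Those that also have $u\in S$ form a lower segment of this chain. So the members crossed by $uv$ form a directed path in the tree, and the rows indexed by $\cL$ form a totally unimodular matrix.

The LP with only these rows and the bounds $0\le y\le1$ has an integer optimum value. Our dual solution shows that this value equals the optimum over $Q$. Therefore $Q$ is integral.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pivot}}

\begin{proof}
Define two families of proper cuts:
\[
\cF_1=\{(S,T):S\supseteq A,\ \emptyset\ne T\subseteq B\},\qquad
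\cF_2=\{(S,T):\emptyset\ne S\subseteq A,\ T\supseteq B\}.
\]
Let $Q$ be the set of vectors $y\in[0,1]^E$ that satisfy all cuts in $\cF_1\cup\cF_2$ and the equation $\ord_y(A,B)=k$.

An arc that crosses one of these cuts has its tail in $A$ or its head in $B$. So the vector that agrees with $x$ on such arcs and is zero elsewhere belongs to $Q$. Separation over $Q$ again reduces to minimum cut computations.

We show that $Q$ is integral. Two members of $\cF_1$ whose $T$-sides intersect have both corners in $\cF_1$. Two members of $\cF_2$ whose $S$-sides intersect have both corners in $\cF_2$. Fix an integer objective, and repeat the argument of Section~\ref{sec:areaproof} in each family, keeping the multiplier of the equation fixed as well. We obtain an optimal dual solution whose supports $\cL_1\subseteq\cF_1$ and $\cL_2\subseteq\cF_2$ have the following properties:
\begin{itemize}
\item members of $\cL_1$ whose $T$-sides intersect are comparable;
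\item members of $\cL_2$ whose $S$-sides intersect are comparable.
\end{itemize}

We build a directed tree whose arcs are the corresponding rows. The equation is an arc from a node $\alpha$ to a node $\beta$. The members of $\cL_1$ form a tree directed away from $\beta$, with $\preceq$-larger members closer to $\beta$. Symmetrically, the members of $\cL_2$ form a tree directed towards $\alpha$, with $\preceq$-smaller members closer to $\alpha$. Now consider the column of an arc $uv\in E$.
\begin{itemize}
\item If $u\notin A$, then $uv$ crosses only members of $\cL_1$. These form a directed path, as in Section~\ref{sec:areaproof}.
\item If $v\notin B$, then $uv$ crosses only members of $\cL_2$. By symmetry these form a directed path.
\item If $u\in A$ and $v\in B$, then $uv$ crosses all members of $\cL_2$ with $u\in S$, the cut $(A,B)$, and all members of $\cL_1$ with $v\in T$. These form a directed path through the arc $\alpha\beta$.
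\end{itemize}
So the matrix is totally unimodular, and $Q$ is integral as before.

Let $K$ be the arc set given by a cheapest vertex of $Q$. It meets the cost bound in the lemma. Let $(S,T)$ be a cut with $S\cap A\ne\emptyset$ and $T\cap B\ne\emptyset$. Then $(S\cup A,T\cap B)\in\cF_1$ and $(S\cap A,T\cup B)\in\cF_2$. By~\eqref{eq:sub},
\[
\ord_K(S,T)\ \ge\ \ord_K(S\cup A,T\cap B)+\ord_K(S\cap A,T\cup B)-\ord_K(A,B)\ \ge\ k+k-k=k . \qedhere
\]
\end{proof}

\end{document}
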